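\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\del}{\backslash}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\spn}{span}

\begin{document}

\sloppy

\title[Perturbations of representable matroids]{Rota's conjecture does not extend to perturbations of representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every finite field $\bF$ and every $k\ge 1$, the class of matroids within $k$ elementary lifts and projections of an $\bF$-representable matroid has infinitely many excluded minors. The same holds when only lifts are allowed, and then the excluded minors can have arbitrarily high vertical connectivity.
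\end{abstract}

\maketitle

\section{Introduction}
If $e$ is an element of a matroid $P$, then $P\del e$ is an {\em elementary lift} of $P/e$, and $P/e$ is an {\em elementary projection} of $P\del e$. Let $\bF$ be a finite field of order $q$. We write $\cL_k(\bF)$ for the class of matroids obtained from $\bF$-representable matroids by at most $k$ elementary lifts. We write $\cD_k(\bF)$ for the class obtained by at most $k$ operations, each an elementary lift or an elementary projection. Both classes are minor-closed. Bounded sequences of these operations are the standard error term in matroid structure theorems; see~\cite{GGW15,GN}.

Rota conjectured that $\cD_0(\bF)$, the class of $\bF$-representable matroids, has finitely many excluded minors, and a proof was announced by Geelen, Gerards, and Whittle~\cite{GGW14}. Does finiteness survive a bounded perturbation? We know of no place where this question is formally posed, and of no earlier answer over any finite field. We answer it for all $\bF$ and $k$.

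\begin{theorem}\label{main-lift}
For each finite field $\bF$ and each $k\ge 1$, the class $\cL_k(\bF)$ has infinitely many excluded minors up to isomorphism.
\end{theorem}

\begin{theorem}\label{main-dist}
For each finite field $\bF$ and each $k\ge 1$, the class $\cD_k(\bF)$ has infinitely many excluded minors up to isomorphism.
\end{theorem}

By duality, Theorem~\ref{main-lift} also holds with projections in place of lifts. We prove it in the following stronger form, which shows that neither high connectivity nor a large projective geometry minor restores finiteness.

\begin{theorem}\label{main-strong}
Let $k\ge 1$ and $t\ge 3$, and let $n$ be a sufficiently large multiple of $q(q+1)$. Then $\cL_k(\bF)$ has at least $2^{n^2/(7(q+1)^2)}$ non-isomorphic $n$-element excluded minors that are vertically $t$-connected and have a $\PG(t-1,q)$-minor.
\end{theorem}

The closest earlier result is that of Chen and Geelen~\cite{CG}, who found infinitely many excluded minors for the elementary lifts of graphic matroids. We use their device of relaxing several circuit-hyperplanes, placed so that deleting or contracting an element erases one of the relaxations. Oxley and Taylor~\cite{OT} had used two complementary relaxations to describe excluded minors for a class of nearly binary matroids.

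Two relaxations of an $\bF$-representable matroid are not enough here. No vector space over $\bF$ is a union of $q$ proper subspaces, so, by Lemma~\ref{project}, relaxing at most $q$ circuit-hyperplanes always gives a member of $\cL_1(\bF)$. We instead relax $q+1$ circuit-hyperplanes whose spans cover the space. We then show that every representable quotient would have to come from a linear projection whose centre escapes all of these spans.

For $k\ge 2$, our examples for Theorem~\ref{main-dist} are disconnected. We expect that this can be avoided.

\begin{conjecture}
For each finite field $\bF$ and all positive integers $k$ and $t$, the class $\cD_k(\bF)$ has infinitely many vertically $t$-connected excluded minors.
\end{conjecture}

\section{Preliminaries}
Undefined terms are as in Oxley~\cite{Oxley}. The field $\bF$ is fixed from now on, and we abbreviate our classes to $\cL_k$ and $\cD_k$. Note that $M\in\cD_1$ exactly when $M\in \cL_1$ or $M^*\in\cL_1$.

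A matroid $Q$ on $E(M)$ is a {\em quotient} of $M$ if the set function $r_M-r_Q$ is non-decreasing. In this case every spanning set of $M$ spans $Q$, and each minor of $Q$ is a quotient of the corresponding minor of $M$. A matroid $Q$ can be obtained from $M$ by at most $k$ elementary projections if and only if it is a quotient of $M$ of rank at least $r(M)-k$; see~\cite[Section~7.3]{Oxley}.

Let $\ell(M)$ and $d(M)$ be the least integers $k$ such that $M\in\cL_k$ and $M\in\cD_k$ respectively.

\begin{lemma}\label{additive}
For all matroids $M_1$ and $M_2$, we have $d(M_1\oplus M_2)=d(M_1)+d(M_2)$.
\end{lemma}

\begin{proof}
Treating the summands one at a time gives $d(M_1\oplus M_2)\le d(M_1)+d(M_2)$. For the converse, let $X=E(M_1)$. Suppose that $Q$ is an elementary projection of a matroid $P$ on $E(M_1\oplus M_2)$, and put $f=r_P-r_Q$. If $f(X)=0$, then $Q|X=P|X$. If $f(X)=1$, then $f$ equals $1$ on all supersets of $X$, so $Q/X=P/X$. Thus an elementary operation changes at most one of the restriction to $X$ and the contraction by $X$, and it changes that one by an elementary operation. To make both $\bF$-representable takes at least $d(M_1)+d(M_2)$ operations.
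\end{proof}

Let $\cH$ be a set of circuit-hyperplanes of a matroid $N$. Relaxing them in turn (see~\cite[Proposition~1.5.14]{Oxley}) gives a matroid $N^{\cH}$ in which each member of $\cH$ is a basis and all other sets have their original rank. The complements of the members of $\cH$ are circuit-hyperplanes of $N^*$, and relaxing these gives $(N^{\cH})^*$.

\begin{lemma}\label{project}
Let $N$ be represented over some field by vectors spanning a space $V$, and let $\cH$ be a set of circuit-hyperplanes of $N$. Let $W$ be a subspace of $V$ that is not contained in the span of any member of $\cH$. Then the matroid $Q$ represented by the images of the vectors in $V/W$ is a quotient of $N^{\cH}$.
\end{lemma}

\begin{proof}
The function $f(X)=r_N(X)-r_Q(X)=\dim(W\cap \spn X)$ is non-decreasing. For $H\in\cH$ we have $f(H)<\dim W$, while $f$ equals $\dim W$ on every proper superset of $H$. So $f$ remains non-decreasing when its values on $\cH$ are increased by one.
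\end{proof}

An additive map $T$ between $\bF$-vector spaces is {\em semilinear} if, for some automorphism $\sigma$ of $\bF$, we have $T(\alpha v)=\sigma(\alpha)T(v)$ for all $\alpha$ and $v$. We need the Fundamental Theorem of Projective Geometry in the following form; see~\cite[Chapter~II]{Artin}.

\begin{theorem}\label{ftpg}
Let $V$ and $V'$ be $\bF$-vector spaces of the same finite dimension, at least $3$. Every isomorphism between their projective geometries is induced by a semilinear bijection $V\to V'$, which is unique up to a non-zero scalar factor.
\end{theorem}

\section{Lifts}
This section proves Theorem~\ref{main-strong}, and with it Theorem~\ref{main-lift}. Fix $k\ge 1$ and let $\bK$ be the quadratic extension of $\bF$. Let $Z$ be a set of size $r$, and let
\[\Omega=\bF^Z\times \bK^{k-1}\subseteq \bK^Z\times\bK^{k-1}=V.\]
For $v\in \Omega$, let $\bar v$ denote its component in $\bF^Z$. We consider matroids $N$ represented over $\bK$ by vectors $(a_e:e\in E)$ in $\Omega$, where $Z\subseteq E$ and $a_y$ is the $y$-th unit vector for each $y\in Z$. When $k=1$, such a matroid is $\bF$-representable.

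For $S\subseteq Z$, a representation of $N/(Z-S)$ is obtained by discarding the coordinates in $Z-S$. We call $N$ {\em $t$-rich} if, whenever $|S|\le t$, every vector of $\bF^S\times\bK^{k-1}$ arises in this way from some $a_e$.

Let $u_0,\ldots,u_q$ represent the one-dimensional subspaces of $\bF^2$. Let $\pi:\bF^Z\to\bF^2$ be a linear surjection, and extend it to a $\bK$-linear map $V\to\bK^2$ that ignores the last $k-1$ coordinates. Put
\[V_i=\pi^{-1}(\bK u_i)\qquad\text{and}\qquad U_i=\{v\in\Omega:\pi(v)=u_i\}.\]
Each $V_i$ is a hyperplane of $V$ and is spanned by $U_i$. Every vector of $\Omega$ lies in some $V_i$, and it lies in only one unless it is in $\ker\pi$.

A {\em seed} for $\pi$ is a family $(a_e:e\in E_0)$ of vectors in $\bF^Z\times\{0\}$, with $Z\subseteq E_0$ indexing the unit vectors, such that
\begin{itemize}
\item no $a_e$ is in $\ker\pi$, and
\item for each $i$, the members of the family in $V_i$ are linearly independent and number at most $2r/3$.
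\end{itemize}
If $a_e\in (\Omega\cap V_i)-\ker\pi$, we let $\gamma_e$ be the non-zero element of $\bF$ with $\gamma_ea_e\in U_i$.

\begin{lemma}\label{complete}
Given $t$, let $r$ be sufficiently large and such that $q$ divides $r+k-1$. Every seed can be extended, by vectors from $U_0\cup\cdots\cup U_q$, to a $t$-rich matroid $N$ in which each set $H_i=\{e: a_e\in V_i\}$ is a circuit-hyperplane with $\sum_{e\in H_i}\gamma_ea_e=0$.
\end{lemma}

\begin{proof}
Let $s=\lfloor r/6\rfloor$, and add $s$ vectors chosen independently and uniformly from $U_0$. Every non-zero $\bF$-linear combination of the two components of $\pi$ has some $V_i$ as its kernel, so it is non-zero on at least $r/3>t$ of the unit vectors. Hence, for $|S|=t$, the components of $\pi$ and the coordinates in $S$ are linearly independent functionals on $\bF^Z$. It follows that each random vector has a uniformly distributed image in $\bF^S\times\bK^{k-1}$. Writing $w=q^{t+2k-2}$, the probability that $t$-richness fails is therefore at most
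\[\tbinom rt\, w\,(1-1/w)^s.\]
The vectors now in $V_0$ number at most $5r/6$. By considering their components in $\bF^Z$, the probability that they are dependent is at most $sq^{5r/6}/q^{r-2}$. Both bounds tend to zero, so we may fix a choice for which neither event occurs.

For each $i$, use vectors of $U_i$ to extend the vectors in $V_i$ to a basis of $V_i$, indexed by a set $B_i$. Then add the vector $-\sum_{e\in B_i}\gamma_ea_e$. It belongs to $\Omega$, and its image under $\pi$ is $-(r+k-2)u_i=u_i$, so it belongs to $U_i$. Now $H_i$ is a circuit that spans $V_i$ and satisfies the stated relation. It contains every element whose vector is in $V_i$, so it is also a hyperplane.
\end{proof}

Let $N$ be given by Lemma~\ref{complete}, with $t\ge 6$. The members of $\cH=\{H_0,\ldots,H_q\}$ partition $E=E(N)$, and $r(N)=r+k-1$. Let $M=N^{\cH}$. Each $H_i$ omits at least $r/3>t$ elements of $Z$, so
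\begin{equation}\label{same}
M/(Z-S)=N/(Z-S)\quad\text{for all $S\subseteq Z$ with $|S|\le t$.}
\end{equation}
The next two lemmas show that $M$ is an excluded minor for $\cL_k$. We deal first with its proper minors.

\begin{lemma}\label{easy}
For each $e\in E$, the matroids $M\del e$ and $M/e$ belong to $\cL_k$.
\end{lemma}

\begin{proof}
Let $M_j=N^{\cH-\{H_j\}}$. If $e\in H_i$ and $j\ne i$, then $M\del e=M_i\del e$ and $M/e=M_j/e$. It is therefore enough to show that $M_j\in\cL_k$ for every $j$.

Choose $p\in\bF^Z$ with $\pi(p)=u_j$, and let $W=\bK p\times\bK^{k-1}$. This subspace has dimension $k$ and is not contained in any $V_i$ with $i\ne j$. By Lemma~\ref{project}, the images of the vectors $a_e$ in $V/W$ represent a quotient of $M_j$ of rank $r(M_j)-k$. That quotient is also represented by the images of the vectors $\bar a_e$ in $\bF^Z/\bF p$, so it is $\bF$-representable.
\end{proof}

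\begin{lemma}\label{key}
$M$ does not belong to $\cL_k$.
\end{lemma}

\begin{proof}
Suppose that $\ell(M)\le k$, so that $M$ has an $\bF$-representable quotient $Q$ of rank at least $r-1$. After linearly projecting a representation of $Q$, we may assume that $r(Q)=r-1$. For $S\subseteq Z$, let $P_S$ be the matroid on $E-(Z-S)$ represented by the vectors $\bar a_e|_S$, and let $Q_S=Q/(Z-S)$. When $1\le |S|\le 6$, the simplification of $P_S$ is $\PG(|S|-1,q)$.

\begin{claim}\label{descend}
If $3\le |S|\le 6$, then $Q_S$ is a quotient of $P_S$.
\end{claim}

\begin{proof}[Subproof]
By~\eqref{same}, $Q_S$ is a quotient of $P=N/(Z-S)$. Also $r(Q_S)\ge |S|-1\ge 2$. Let $L$ be the set of elements of $P$ whose vectors lie in $\{0\}\times\bK^{k-1}$. Suppose that some $x\in L$, with vector $v$, is not a loop of $Q_S$.

Every line of $P$ through $x$ has $q^2+1$ points, because if it contains a vector $a$, then by richness it contains $a+\kappa v$ for all $\kappa\in\bK$. If such a line had rank $2$ in $Q_S$, then $P$ and $Q_S$ would agree on it, and $Q_S$ would not be $\bF$-representable. So all these lines have rank $1$ in $Q_S$. Hence $x$ spans $Q_S$, which is impossible.

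Thus $L$ consists of loops of $Q_S$. It also consists of loops of $P_S$, and $Q_S/L$ is a quotient of $P/L=P_S\del L$. The claim follows.
\end{proof}

By~\ref{descend}, each such $S$ spans $Q_S$, so $Z$ spans $Q$. Choose $z\in Z$ such that $Z-z$ is a basis of $Q$. Represent $Q$ by vectors $b_e\in\bF^{Z-z}$, where $b_y$ is the $y$-th unit vector for each $y\in Z-z$. Fix a four-element set $S_0\subseteq Z$ containing $z$, and call $S$ {\em small} if $S_0\subseteq S\subseteq Z$ and $|S|\le 6$. For small $S$, the matroid $Q_S$ has rank $|S|-1$ and is represented by the vectors $b_e|_{S-z}$.

\begin{claim}\label{local}
For each small $S$, there is a semilinear surjection $T_S:\bF^S\to\bF^{S-z}$ such that $b_e|_{S-z}\in\bF^{\times}\,T_S(\bar a_e|_S)$ for all $e\in E$.
\end{claim}

\begin{proof}[Subproof]
The function $g=r_{P_S}-r_{Q_S}$ takes values in $\{0,1\}$ and is unchanged by taking closures in $P_S$. We may thus regard it as a function on the subspaces of $\bF^S$. Dimension is modular and $r_{Q_S}$ is submodular, so
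\[g(X\cap X')\ge g(X)+g(X')-g(X+X').\]
Hence there is a least subspace $W$ with $g(W)=1$, and $g(X)=1$ exactly when $W\subseteq X$. Clearly $W\neq \{0\}$.

Suppose that $\dim W\ge 2$. Then no point of $P_S$ becomes a loop of $Q_S$, and two distinct points become parallel only if they span $W$. So the number of points of $Q_S$ is at least
\[\frac{q^{|S|}-1}{q-1}-q>\frac{q^{|S|-1}-1}{q-1}.\]
This is too many for an $\bF$-representable matroid of rank $|S|-1$.

Therefore $\dim W=1$, and $Q_S$ is represented by the images of the vectors $\bar a_e|_S$ in $\bF^S/W$. These images include all points of that space, so the vectors $b_e|_{S-z}$ include all points of $\bF^{S-z}$. The two representations of $Q_S$ now give an isomorphism of projective geometries, and Theorem~\ref{ftpg} supplies $T_S$. For $e\in Z-S$, both $b_e|_{S-z}$ and $\bar a_e|_S$ are zero.
\end{proof}

\begin{claim}\label{global}
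There is a semilinear surjection $T:\bF^Z\to\bF^{Z-z}$ such that $b_e\in\bF^\times\, T(\bar a_e)$ for all $e\in E$.
\end{claim}

\begin{proof}[Subproof]
Applying~\ref{local} to the elements of $S-z$ shows that $T_S$ has the form
\[T_S(v)_y=\alpha_{S,y}\,\sigma_S(v_y)+\beta_{S,y}\,\sigma_S(v_z)\qquad(y\in S-z),\]
where $\alpha_{S,y}\ne 0$ and $\sigma_S$ is an automorphism of $\bF$. Fix $y_0\in S_0-z$, and scale each $T_S$ so that $\alpha_{S,y_0}=1$.

Let $S'\subseteq S$ be small sets. The formula above, restricted to $y\in S'-z$, defines a map $\bF^{S'}\to\bF^{S'-z}$ that satisfies~\ref{local} for $S'$. By richness, this map and $T_{S'}$ have the same kernel and induce the same map on points. By the uniqueness in Theorem~\ref{ftpg} and our scaling, they are equal. Taking $S'=S_0$ and $S'=S_0\cup\{y\}$, we see that $\sigma_S$, $\alpha_{S,y}$, and $\beta_{S,y}$ do not depend on $S$. The formula therefore defines a semilinear surjection $T:\bF^Z\to\bF^{Z-z}$.

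Let $e\in E$. Any two elements of $Z-z$ lie in a common small set. So, on any two coordinates, $b_e$ and $T(\bar a_e)$ agree up to a non-zero scalar. They thus have the same support, and their ratio on that support is constant.
\end{proof}

Let $p$ span the kernel of $T$. By~\ref{global}, $Q$ is represented by the images of the vectors $\bar a_e$ in $\bF^Z/\bF p$. Choose $i$ with $\pi(p)\in\bF u_i$. Then $p$ and the vectors $\bar a_e$, for $e\in H_i$, lie in a common hyperplane of $\bF^Z$. Hence $r_Q(H_i)\le r-2$. But $H_i$ is a basis of $M$, so it spans the quotient $Q$, which has rank $r-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-strong}]
Define $r$ by $n=(q+1)(r+k-1)$. Let $\pi$ send $\lfloor r/2\rfloor$ of the unit vectors to $u_0$ and the rest to $u_1$. The unit vectors then form a seed. Apply Lemma~\ref{complete} with $2t$ in place of $t$. By Lemmas~\ref{easy} and~\ref{key}, the resulting $n$-element matroid $M$ is an excluded minor for $\cL_k$.

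Let $S$ be a $2t$-element subset of $Z$. By~\eqref{same} and richness, $P=M/(Z-S)$ has a spanning $\PG(2t+k-2,q)$-restriction. In particular, $M$ has a $\PG(t-1,q)$-minor, and $E(P)$ is not the union of two non-spanning sets.

For vertical connectivity, it suffices to show that $\lambda_M(X)\ge t$ whenever $(X,X')$ partitions $E$ into two non-spanning sets. Assume that $|Z\cap X|\le |Z\cap X'|$. If $|Z\cap X|\ge t$, choose $S$ with $t$ elements on each side. In $P$, one side spans and the other has rank at least $t$. If $|Z\cap X|<t$, choose $S$ containing $Z\cap X$. Then $Z-S\subseteq X'$, so $X'\cap E(P)$ does not span $P$. Hence $X\cap E(P)$ spans $P$, while $X'\cap E(P)$ has rank greater than $t$. In both cases $\lambda_M(X)\ge\lambda_P(X\cap E(P))\ge t$.

Finally, we count the choices available in Lemma~\ref{complete}. Some $r-2$ coordinates freely parametrize $U_1\cap(\bF^Z\times\{0\})$. Giving these coordinates values in $\{0,1\}$ yields $2^{r-2}$ vectors with distinct supports, and a subspace of dimension $j$ contains at most $2^j$ of them. We may use such vectors for the first $\lfloor r/6\rfloor$ steps of extending to a basis of $V_1$. The current span has dimension at most $5r/6$, so each step offers at least $2^{r-3}$ choices.

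For an element $e$ chosen in this way, $y$ is in the support of $a_e$ exactly when $(Z-y)\cup\{e\}$ is independent in $M$. So different choices give different matroids on a common labelled ground set. The number of isomorphism classes is thus at least $2^{(r-3)\lfloor r/6\rfloor}/n!$, which exceeds $2^{n^2/(7(q+1)^2)}$ for large $n$.
\end{proof}

\section{Bounded distance}
We now turn to Theorem~\ref{main-dist}. Most of the work is in the case $k=1$, where the proper minors cause no difficulty.

\begin{lemma}\label{easy2}
Let $\cH$ be any set of circuit-hyperplanes of an $\bF$-representable matroid $N$. Then every proper minor of $N^{\cH}$ belongs to $\cD_1$.
\end{lemma}

\begin{proof}
Let $e\in E(N)$, and let $\cH'$ consist of the members of $\cH$ that avoid $e$. Then $N^{\cH}\del e=N^{\cH'}\del e$. No member of $\cH'$ spans $e$ in $N$. So Lemma~\ref{project}, with $W$ spanned by the vector of $e$, gives $N^{\cH'}\in\cL_1$. Thus $N^{\cH}\del e\in\cD_1$. The statement for $N^{\cH}/e$ follows by duality.
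\end{proof}

What we need, then, is a large relaxation such that neither it nor its dual is in $\cL_1$. We obtain one by gluing a matroid from Section~3 to the dual of another.

\begin{lemma}\label{key2}
There are arbitrarily large $\bF$-representable matroids $N$ with a set $\cH$ of circuit-hyperplanes such that $N^{\cH}\notin\cD_1$.
\end{lemma}

\begin{proof}
Let $m$ be a large multiple of $q$. Let $[\,I\mid A_0\,]$ be the direct sum of $m$ copies of one standard representation of $M(K_4)$ over $\bF$. Denote its column set by $E_0=Z\cup Y_0$, where $Z$ indexes the identity. We use Section~3 with $k=1$ and $r=3m$.

In any representation of $M(K_4)$, the four lines spanned by triangles miss exactly $q^2-3q+3\ge 1$ points of $\PG(2,q)$. Let $\pi_0:\bF^3\to\bF^2$ have one of these points as its kernel. No plane through this kernel contains a triangle, so each such plane contains at most two of the six vectors. Define $\pi$ by applying $\pi_0$ to each copy and summing. Each $V_i$ then contains $0$, $m$, or $2m$ columns, and these are independent. Hence the columns form a seed.

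Lemma~\ref{complete} gives a matrix $[\,I\mid A_0\ A_1\,]$, with new columns indexed by a set $Y$, whose matroid $N_1$ has circuit-hyperplanes $H_0,\ldots,H_q$. Let $c_i$ be the vector that equals $\gamma$ on $H_i$ and is zero elsewhere. It is $1$ on $H_i\cap Y$, it is the same on each of the $m$ copies, and it satisfies
\begin{equation}\label{primal}
c_i|_Z+A_0\,c_i|_{Y_0}+A_1\,c_i|_Y=0.
\end{equation}
Also, $|H_i\cap Y|$ is a positive multiple of $m$.

As $M(K_4)$ is self-dual, we can do the same starting from $[\,-A_0^T\mid I\,]$. We obtain a matrix $[\,-A_0^T\ {-A_2^T}\mid I\,]$, with new columns indexed by a set $Z'$, whose matroid $N_2$ has circuit-hyperplanes $D_0,\ldots,D_q$. The corresponding vector $d_j$ has support $D_j$, is $1$ on $D_j\cap Z'$, is the same on each copy, and satisfies
\begin{equation}\label{dual}
d_j|_{Y_0}=A_0^T\,d_j|_Z+A_2^T\,d_j|_{Z'}.
\end{equation}
Again, $|D_j\cap Z'|$ is a positive multiple of $m$.

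Let $M_1$ and $M_2$ be obtained from $N_1$ and $N_2$ by relaxing all the sets $H_i$ and all the sets $D_j$ respectively. By Lemma~\ref{key}, neither belongs to $\cL_1$. Write $\one$ for an all-ones vector.

\begin{claim}\label{block}
There is a $Z'\times Y$ matrix $B$ over $\bF$ such that, for all $i$ and $j$,
\[B\,c_i|_Y=-\one-A_2\,c_i|_{Y_0}\qquad\text{and}\qquad B^T d_j|_{Z'}=\one-A_1^T\,d_j|_Z.\]
\end{claim}

\begin{proof}[Subproof]
The non-empty blocks $(D_j\cap Z')\times(H_i\cap Y)$ partition the entries of $B$, and the equations prescribe the row sums and column sums of each block. So it suffices to check, for each block, that the two prescribed totals agree.

Write $c=c_i$, $d=d_j$, and $\eta=(d|_Z)^TA_0\,c|_{Y_0}$. The sizes of $D_j\cap Z'$ and $H_i\cap Y$ are zero in $\bF$. Hence, by~\eqref{dual} and~\eqref{primal}, the two totals are
\begin{align*}
-(d|_{Z'})^TA_2\,c|_{Y_0}&=\eta-(d|_{Y_0})^Tc|_{Y_0}\quad\text{and}\\
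-(d|_Z)^TA_1\,c|_Y&=\eta+(d|_Z)^Tc|_Z.
\end{align*}
Their difference is $\sum_{e\in E_0}c(e)d(e)$. This is a sum of $m$ equal contributions, one from each copy, and so it is zero.
\end{proof}

Let $N$ be the matroid on $E=Z\cup Z'\cup Y_0\cup Y$ represented by
\[\begin{bmatrix} I&0&A_0&A_1\\ 0&I&A_2&B\end{bmatrix}.\]
Then $N/Z'=N_1$ and $N^*/Y=N_2$. So $H_i\cup Z'$ is a hyperplane of $N$ with $r(N)$ elements, and it therefore contains a unique circuit. By~\eqref{primal} and~\ref{block}, extending $c_i$ by $\one$ on $Z'$ gives a dependency with support $H_i\cup Z'$. Hence $H_i\cup Z'$ is a circuit-hyperplane of $N$. Likewise, by~\eqref{dual} and~\ref{block}, extending $d_j$ by $\one$ on $Y$ shows that $D_j\cup Y$ is a circuit-hyperplane of $N^*$.

Let $\cH$ consist of all the sets $H_i\cup Z'$ and $E-(D_j\cup Y)$. The members of $\cH$ that contain $Z'$ are exactly those of the first kind, and the members that avoid $Y$ are exactly those of the second kind. Consequently
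\[N^{\cH}/Z'=M_1\qquad\text{and}\qquad (N^{\cH})^*/Y=M_2.\]
Thus neither $N^{\cH}$ nor its dual is in $\cL_1$, and so $N^{\cH}\notin\cD_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-dist}]
Let $M=N^{\cH}$ be given by Lemma~\ref{key2}, and let $U$ be the direct sum of $k-1$ copies of $U_{2,q+2}$. The matroid $U_{2,q+2}$ is not $\bF$-representable, but its truncation is, so Lemma~\ref{additive} gives $d(U)=k-1$ and $d(M\oplus U)\ge k+1$. Hence $M\oplus U$ has a minor $M'$ that is an excluded minor for $\cD_k$.

By Lemma~\ref{easy2}, deleting or contracting any element of $E(M)$ from $M\oplus U$ gives a member of $\cD_k$. Therefore $E(M)\subseteq E(M')$. Since $M$ can be arbitrarily large, so can $M'$.
\end{proof}

\end{document}
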